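\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Non-aligned drawings of planar graphs in almost quadratic area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present an algorithm which draws any planar graph on $n$ vertices with straight edges, without crossings, and with no two vertices in the same row or column, on a grid of size $O(n\log^3 n)\times O(n\log^3 n)$. The area $O(n^2\log^6 n)$ improves on the bound $O(n^4)$ of Biedl and Pennarun. It is optimal up to the logarithmic factor, since $n$ rows and $n$ columns are needed.

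The coordinates are obtained by adding up face weights in the regions of a Schnyder wood. Every choice of positive weights gives a planar drawing, and we choose them at random from a heavy-tailed distribution. The expected running time is linear. The method extends from rows and columns to any fixed finite set of directions.
\end{abstract}

\maketitle

\section{Introduction}

Planar graphs on $n$ vertices can be drawn with straight edges on a grid of size $O(n)\times O(n)$, by the classical algorithms of de Fraysseix, Pach and Pollack~\cite{FPP} and of Schnyder~\cite{Sch}. These algorithms may put many vertices in a single row or column. A grid drawing is called \emph{non-aligned} if no two vertices share a row or a column. Such drawings were introduced in~\cite{ABDP} with a view to displaying graphs that evolve over time. The area needed for \emph{straight-line} planar non-aligned drawings has remained open, with a gap between $\Omega(n^2)$ and $O(n^4)$~\cite{BP}.

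\subsection{A new drawing algorithm based on random face weights}
In this article we show that the correct exponent is $2$. Throughout, graphs are simple, and a $W\times H$ grid has $W$ columns and $H$ rows.

\begin{thm}\label{thm:main}
Every planar graph on $n$ vertices has a non-aligned planar straight-line drawing on a grid of size $O(n\log^3 n)\times O(n\log^3 n)$. Such a drawing can be computed by a randomized algorithm in expected linear time.
\end{thm}

We do not know whether the logarithmic factors can be removed, so the existence of such drawings on an $O(n)\times O(n)$ grid remains open.

Our method resembles the approach of Bernardi, Fusy and Liang~\cite{BFL}, in which a Schnyder-type structure determines a whole cone of planar vertex placements. In their algorithms any pair of increasing functions can serve as coordinates. In particular, the faces that are counted may carry arbitrary positive weights~\cite[Section~5.1]{BFL}. They look in this cone for a placement with few grid lines. We look instead for a placement in which no grid line is crowded, and we find one by sampling. Since our graphs may have separating triangles, which are excluded in~\cite{BFL}, we work with the cone attached to a classical Schnyder wood.

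The analysis rests on three facts.
\begin{itemize}
\item With suitable axes, the vertices of a column have nested regions. Hence they cut out disjoint \emph{layers} of faces, whose weights are independent.
\item A given vertex forms a layer of at most $\ell$ faces with only $O(\ell)$ vertices below it.
\item There is a weight distribution of mean $O(\log n)$ for which a signed sum of $\ell$ weights takes any given value with probability $O(1/\ell)$.
\end{itemize}
Together they imply that rows and columns contain $O(\log^2 n)$ vertices. These vertices can then be separated on a slightly finer grid.

\subsection{A review of earlier algorithms}
Auber, Bonichon, Dorbec and Pennarun~\cite{ABDP} considered non-aligned drawings on the $n\times n$ grid, under the name \emph{rook-drawings}. They showed that some planar graphs have no such planar drawing with straight edges, and that $n-3$ bends always suffice. Biedl and Pennarun~\cite{BP} reduced the number of bends to $(2n-5)/3$. For straight-line drawings they gave two constructions, on grids of size $O(n^2)\times O(n^2)$ and $n\times O(n^3)$. To our knowledge these are the best previous bounds for general planar graphs. Their first construction magnifies Schnyder's drawing by a factor of order $n$ and then separates the vertices by small moves. Our last step is the same, with a much smaller factor.

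Weighted versions of Schnyder's algorithm were used by Dhandapani~\cite{Dha} for greedy drawings, and by Barrera-Cruz, Haxell and Lubiw~\cite{BHL} for morphing. Our bound on the size of a column is a moment computation, in the spirit of the energy estimates used for projections of fractal sets (see for instance~\cite{Mat}). The new ingredients are the decomposition of a column into independent layers and the choice of the weights.

\subsection{Outline of the article}
In Section~\ref{sec:structures} we recall the regions of a Schnyder wood and bound the number of small layers. In Section~\ref{sec:algo} we state the algorithm, prove planarity, and analyze the grid size and the running time. In Section~\ref{sec:remarks} we treat finitely many directions at once. We also show that forbidding all collinear triples of vertices requires more than quadratic area.

\section{Combinatorial structures}\label{sec:structures}

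\subsection{Triangulations and Schnyder woods}
A planar graph on $n\geq 4$ vertices can be completed in linear time into a \emph{triangulation} on the same vertex set, that is, a simple plane graph whose faces all have degree~$3$. It therefore suffices to draw triangulations. We fix a triangulation $G$ on $n\geq 4$ vertices, with outer vertices $v_1,v_2,v_3$ in clockwise order. We denote by $F$ the set of its $2n-5$ inner faces. Colors and indices $i\in\{1,2,3\}$ are taken modulo $3$.

A \emph{Schnyder wood} of $G$ is an orientation and a coloring of the inner edges satisfying the following conditions.
\begin{itemize}
\item The inner edges at $v_i$ are incoming and have color $i$.
\item Each inner vertex has one outgoing edge of each color, in the clockwise order $1,2,3$. Its incoming edges of color $i$ lie in the sector between the outgoing edges of colors $i+1$ and $i-1$ which does not contain the outgoing edge of color $i$.
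\end{itemize}
Schnyder~\cite{Sch} proved that such a structure exists and can be computed in linear time. He also proved the following two properties.
\begin{itemize}
\item[(S1)] Following the edges of color $i$ from an inner vertex $v$ gives a path $P_i(v)$ which ends at $v_i$ and contains no other outer vertex. The three paths $P_1(v),P_2(v),P_3(v)$ meet only at $v$.
\end{itemize}
Hence these paths cut the outer triangle into three closed discs. The disc bounded by $P_{i+1}(v)$, $P_{i-1}(v)$ and the edge $\{v_{i+1},v_{i-1}\}$ is the \emph{$i$th region} of $v$. We denote by $R_i(v)\subset F$ the set of its faces. The sets $R_1(v),R_2(v),R_3(v)$ partition $F$, and each of them contains a face incident to $v$.
\begin{itemize}
\item[(S2)] If an inner vertex $u\neq v$ lies in the $i$th region of $v$, boundary included, then $R_i(u)\subsetneq R_i(v)$.
\end{itemize}
We fix a Schnyder wood of $G$ from now on. For the outer vertices we set $R_i(v_i)=F$, and $R_j(v_i)=\emptyset$ for $j\neq i$.

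\subsection{Layers}
For inner vertices $u,v$, we write $v\prec_i u$ if $R_i(v)\subsetneq R_i(u)$. This is a strict partial order. Every vertex lies in some region of $u$, so (S2) gives:
\begin{equation}\label{eq:cover}
\text{for all distinct inner vertices $u,v$, there is a color $i$ such that $v\prec_i u$.}
\end{equation}
When $v\prec_i u$, we call $\Lambda_i(u,v)=R_i(u)\setminus R_i(v)$ the \emph{layer} between $u$ and $v$.

\begin{lemma}\label{lem:layers}
Let $u$ be an inner vertex, $i$ a color, and $\ell\geq 1$. At most $4\ell$ inner vertices $v\prec_i u$ satisfy $|\Lambda_i(u,v)|\leq \ell$. Consequently,
\[
\sum_{v\prec_i u}\frac{1}{|\Lambda_i(u,v)|}\leq 4(1+\ln n).
\]
\end{lemma}

\begin{proof}
Let $S$ be the set of these vertices. Assume that $S$ is not empty, and choose $z\in S$ with $|R_i(z)|$ minimal. Let $v\in S\setminus\{z\}$, and let $f\in R_i(v)$ be a face incident to $v$. We have $f\in R_i(u)$. If $f$ were in $R_i(z)$, then $v$ would lie in the $i$th region of $z$. Property (S2) would then give $R_i(v)\subsetneq R_i(z)$, against the choice of $z$. So every vertex of $S\setminus\{z\}$ is incident to a face of $\Lambda_i(u,z)$. This layer consists of at most $\ell$ triangles, hence $|S|\leq 3\ell+1\leq 4\ell$.

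Now list the vertices $v\prec_i u$ by increasing size of their layer. By the first statement, the $r$th layer has at least $r/4$ faces. The sum is thus at most $\sum_{r=1}^n 4/r\leq 4(1+\ln n)$.
\end{proof}

\section{Non-aligned drawing of triangulations}\label{sec:algo}

\subsection{Weighted face-counting algorithm}
A \emph{weighting} of $G$ assigns a positive integer $w_f$ to each face $f\in F$. We denote by $N=\sum_{f\in F}w_f$ the total weight, and for each vertex $v$ we set
\[
x_i(v)=\sum_{f\in R_i(v)}w_f,\qquad\text{so that}\qquad x_1(v)+x_2(v)+x_3(v)=N.
\]
The \emph{coarse coordinates} of $v$ are
\[
X(v)=x_2(v)+2x_3(v)\qquad\text{and}\qquad Y(v)=2x_2(v)+x_3(v).
\]
They are integers between $0$ and $2N$. They describe a drawing in which no side of the outer triangle is horizontal or vertical.

The \emph{multiplicity} of a function on the vertices is the largest number of vertices at which it takes the same value. Let $\mu$ and $\nu$ be the multiplicities of $X$ and $Y$. In each class of vertices having the same value of $X$, we give the vertices distinct numbers $s(v)\in\{0,\ldots,\mu-1\}$. In the same way we define $t(v)\in\{0,\ldots,\nu-1\}$ from the classes of $Y$.

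\begin{thm}\label{thm:weighted}
For any weighting of $G$, placing each vertex $v$ at the point
\[
\big(\mu X(v)+s(v),\ \nu Y(v)+t(v)\big)
\]
gives a non-aligned planar straight-line drawing of $G$ on a grid of size $(2N+1)\mu\times(2N+1)\nu$.
\end{thm}

Theorem~\ref{thm:weighted} is proved in Section~\ref{sec:planarity}. It reduces our problem to finding a weighting for which $N$, $\mu$ and $\nu$ are all small.

\begin{example}\label{ex:stack}
Let $G$ have inner vertices $u_1,\ldots,u_{n-3}$, all adjacent to $v_1$ and $v_3$, such that $u_1,\ldots,u_{n-3},v_2$ is a path. With unit weights we have $x_1(u_j)=x_3(u_j)$ for all $j$. Since $X=N-x_1+x_3$, all the inner vertices lie in one column. With independent random weights, the sequence $X(u_1),X(u_2),\ldots$ is a random walk whose steps are differences of two weights. We need this walk to visit each value only a few times, which suggests using weights with a heavy tail.
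\end{example}

\subsection{Random weight algorithm}\label{sec:random}
Let $K=\lceil\log_2(2n-5)\rceil$. The \emph{random weighting} of $G$ is obtained as follows, independently for each face $f\in F$.
\begin{itemize}
\item Choose a \emph{level} $\lambda_f\in\{0,\ldots,K\}$ such that $\PP(\lambda_f\geq h)=2^{-h}$ for $0\leq h\leq K$.
\item Choose $w_f$ uniformly in $\{1,\ldots,2^{\lambda_f}\}$.
\end{itemize}

\begin{thm}\label{thm:random}
With probability at least $1/2$, the random weighting satisfies
\[
N\leq (2n-5)(K+4)\qquad\text{and}\qquad \mu,\nu\leq 24(1+\ln n)\lceil\log_2 (8n)\rceil+3.
\]
\end{thm}

The \emph{random weight algorithm} samples weightings until these inequalities hold, and then returns the drawing of Theorem~\ref{thm:weighted}. Both sides of its grid are $O(n\log^3 n)$. We prove Theorem~\ref{thm:random} in Section~\ref{sec:size} and bound the running time in Section~\ref{sec:time}, which will complete the proof of Theorem~\ref{thm:main}.

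\subsection{Proof of planarity}\label{sec:planarity}
We use Schnyder's planarity criterion~\cite{Sch}, in a form that leaves room for moving the vertices. We recall the argument, as it is short.

\begin{lemma}\label{lem:planar}
Fix a weighting of $G$. Let $p$ be a placement of the vertices in $\RR^2$, and let $\xi_1,\xi_2,\xi_3$ be affine functions on $\RR^2$. Suppose that the errors $e_i(v)=\xi_i(p(v))-x_i(v)$ satisfy $|e_i(u)-e_i(v)|<1$ for all vertices $u,v$ and all $i$. Then $p$ defines a planar straight-line drawing of $G$.
\end{lemma}

\begin{proof}
Let $\{u,u'\}$ be an edge and let $v\notin\{u,u'\}$ be a vertex. We claim that both $R_i(u)$ and $R_i(u')$ are proper subsets of $R_i(v)$ for some color $i$. If $v=v_i$, then the color $i$ works. If $v$ is an inner vertex, then the edge lies in the $i$th region of $v$ for some $i$. An inner endpoint is handled by (S2), while an outer endpoint is $v_{i+1}$ or $v_{i-1}$ and has an empty set $R_i$. This proves the claim.

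The weights are positive integers, so $x_i(v)\geq 1+\max(x_i(u),x_i(u'))$. By the assumption on the errors,
\begin{equation}\label{eq:dominate}
\xi_i(p(v))>\max\big(\xi_i(p(u)),\,\xi_i(p(u'))\big).
\end{equation}
Hence no vertex is placed on an edge which is not incident to it. It follows that the vertices are placed at distinct points, and that adjacent edges meet only at their common endpoint.

Now let $\{u,u'\}$ and $\{v,v'\}$ be disjoint edges. For each of the four endpoints, choose a color for which \eqref{eq:dominate} holds with respect to the other edge. Endpoints of different edges cannot receive the same color, since this would give two opposite strict inequalities. There are only three colors, so the two endpoints of one of the edges receive the same color $i$. A level line of $\xi_i$ then separates the two edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
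The abscissa of $v$ determines the pair $(X(v),s(v))$ by Euclidean division by $\mu$, and this pair determines $v$. So the abscissas are distinct, and they lie in $\{0,\ldots,(2N+1)\mu-1\}$. The same argument applies to the ordinates.

Planarity is not affected if we divide the two axes by $\mu$ and $\nu$. The vertex $v$ is then placed at $(X(v)+\sigma,\,Y(v)+\tau)$, where $\sigma=s(v)/\mu$ and $\tau=t(v)/\nu$ belong to $[0,1)$. Consider the affine functions
\[
\xi_1(x,y)=N-\frac{x+y}{3},\qquad \xi_2(x,y)=\frac{2y-x}{3},\qquad \xi_3(x,y)=\frac{2x-y}{3}.
\]
They satisfy $\xi_i(X(v),Y(v))=x_i(v)$. The errors are therefore $-(\sigma+\tau)/3$, $(2\tau-\sigma)/3$ and $(2\sigma-\tau)/3$. All of them lie in a fixed open interval of length $1$, namely $(-\frac23,\frac13)$ for $e_1$ and $(-\frac13,\frac23)$ for $e_2$ and $e_3$. Hence Lemma~\ref{lem:planar} applies.
\end{proof}

\subsection{Bounds on the grid size}\label{sec:size}
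We start with the two properties of the weight distribution that we need.

\begin{lemma}\label{lem:weights}
In the random weighting, $\EE(w_f)=K/4+1$ for every face $f\in F$. Moreover, for every non-empty set $\Lambda\subset F$, all non-zero real numbers $(c_f)_{f\in\Lambda}$ and every real number $b$,
\[
\PP\Big(\sum_{f\in\Lambda}c_fw_f=b\Big)\leq\frac{3}{|\Lambda|}.
\]
\end{lemma}

\begin{proof}
We have $\EE(2^{\lambda_f})=\sum_{h=0}^{K-1}2^{-h-1}2^h+2^{-K}2^K=K/2+1$. The first statement follows, since $\EE(w_f)=(\EE(2^{\lambda_f})+1)/2$.

Let $\ell=|\Lambda|$ and $J=\max_{f\in\Lambda}\lambda_f$. Condition on all the levels, pick a face $g\in\Lambda$ of level $J$, and condition further on all the weights except $w_g$. At most one of the $2^J$ equally likely values of $w_g$ solves the equation. So the probability is at most $\EE(2^{-J})$.

For $1\leq h\leq K$ we have $\PP(J<h)=(1-2^{-h})^\ell\leq \exp(-\ell 2^{-h})$. Using $2^{-J}=2^{-K}+\sum_{h=J+1}^K2^{-h}$ and $\ell\leq |F|\leq 2^K$, we get
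\[
\EE(2^{-J})\leq \frac1\ell+\sum_{h=1}^K2^{-h}\exp(-\ell2^{-h})
\leq\frac1\ell+2\sum_{h=1}^K\int_{2^{-h-1}}^{2^{-h}}e^{-\ell r}\,dr\leq\frac3\ell. \qedhere
\]
\end{proof}

We call \emph{oblique coordinate} a function $\Phi=a_1x_1+a_2x_2+a_3x_3$ on the vertices, where $a_1,a_2,a_3$ are fixed pairwise distinct real numbers. Its \emph{middle color} is the index of the median coefficient. For instance, $X$ and $Y$ are oblique coordinates, with middle colors $2$ and $3$ respectively. The next lemma says that the level sets of $\Phi$ are chains, whatever the weights are.

\begin{lemma}\label{lem:chain}
Let $\Phi$ be an oblique coordinate with middle color $k$. For any weighting, two distinct inner vertices $u,v$ with $\Phi(u)=\Phi(v)$ satisfy $v\prec_k u$ or $u\prec_k v$.
\end{lemma}

\begin{proof}
Name the other two colors $i,j$ so that $a_i>a_k>a_j$, and let $d_l=x_l(v)-x_l(u)$ for each color $l$. From $d_1+d_2+d_3=0$ and $\Phi(u)=\Phi(v)$ we obtain
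\[
(a_i-a_k)\,d_i=(a_k-a_j)\,d_j.
\]
Thus $d_i$ and $d_j$ have the same sign. Exchanging $u$ and $v$ if necessary, we can assume that $d_i,d_j\geq 0$. By \eqref{eq:cover} we have $v\prec_l u$ for some color $l$. This implies $d_l<0$, since the weights are positive. Hence $l=k$.
\end{proof}

We can now establish the main estimate.

\begin{prop}\label{prop:multiplicity}
Let $\Phi$ be an oblique coordinate and let $0<\varepsilon<1$. Set
\[
Q=12(1+\ln n),\qquad q=\lceil\log_2(n/\varepsilon)\rceil,\qquad M=\lceil 2qQ\rceil.
\]
In the random weighting, the probability that $\Phi$ takes the same value at $M$ inner vertices is at most~$\varepsilon$.
\end{prop}

\begin{proof}
Let $k$ be the middle color. We call \emph{chain} a sequence $(u_1,\ldots,u_q)$ of inner vertices such that $u_q\prec_k\cdots\prec_k u_1$. The set of chains does not depend on the weights. A chain is \emph{aligned} if $\Phi(u_1)=\cdots=\Phi(u_q)$. Let $Z$ be the number of aligned chains.

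Subtracting $a_kN$ from $\Phi$ does not change its level sets, and for every inner vertex $v$ we have
\begin{equation}\label{eq:outside}
\Phi(v)-a_kN=\sum_{f\in F\setminus R_k(v)}c_f(v)\,w_f,
\end{equation}
where $c_f(v)=a_i-a_k$ if $f\in R_i(v)$. The coefficients $c_f(v)$ in this sum are non-zero and do not depend on the weights.

Fix a chain. For $2\leq j\leq q$, let $\Lambda_j=\Lambda_k(u_{j-1},u_j)$, and let $E_j$ be the event $\Phi(u_j)=\Phi(u_{j-1})$. The layer $\Lambda_j$ is contained in each of the sets $R_k(u_1),\ldots,R_k(u_{j-1})$. So its weights do not appear in the sums \eqref{eq:outside} for $u_1,\ldots,u_{j-1}$. On the other hand $\Lambda_j$ is disjoint from $R_k(u_j)$, so all its weights appear in the sum for $u_j$.

Condition on the weights of the faces outside $\Lambda_j$. This determines whether $E_2,\ldots,E_{j-1}$ hold. It also turns $E_j$ into a linear equation in the weights of $\Lambda_j$, all of whose coefficients are non-zero. By Lemma~\ref{lem:weights},
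\[
\PP(E_2\cap\cdots\cap E_j)\leq \frac{3}{|\Lambda_j|}\,\PP(E_2\cap\cdots\cap E_{j-1}).
\]
Hence the chain is aligned with probability at most $\prod_{j=2}^q 3/|\Lambda_k(u_{j-1},u_j)|$. We sum this bound over $u_q$, then over $u_{q-1}$, and so on. By Lemma~\ref{lem:layers}, each of the first $q-1$ summations contributes a factor at most $Q$. There are at most $n$ choices for $u_1$, so
\[
\EE(Z)\leq n\,Q^{q-1}.
\]

Suppose now that $\Phi$ takes the same value at $M$ inner vertices. By Lemma~\ref{lem:chain} these vertices are totally ordered by $\prec_k$, so any $q$ of them form an aligned chain. In that case
\[
Z\geq\binom Mq\geq (M/q)^q\geq(2Q)^q.
\]
By Markov's inequality, this happens with probability at most $nQ^{q-1}/(2Q)^q\leq n2^{-q}\leq\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
By Lemma~\ref{lem:weights} we have $\EE(N)=(2n-5)(K+4)/4$. So the bound on $N$ fails with probability at most $1/4$. Next, apply Proposition~\ref{prop:multiplicity} to $X$ and to $Y$ with $\varepsilon=1/8$. Except with probability at most $1/4$, each value of $X$ or of $Y$ is taken by at most $M-1\leq 2qQ$ inner vertices, and by at most $3$ outer vertices. This gives the stated bound on $\mu$ and $\nu$.
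\end{proof}

\subsection{Time complexity}\label{sec:time}
We count operations on integers of $O(\log n)$ bits, including the generation of a random integer of this size. The Schnyder wood and the random weighting are obtained in linear time.

The sums $x_i(v)$ can be computed in linear time as follows. Take a spanning tree of the dual graph, rooted at the outer face. We define a function $\theta$ on the oriented edges of $G$, which changes sign when the edge is reversed. We set $\theta=0$ on the edges not crossed by the tree. On the other edges we choose $\theta$, from the leaves to the root, so that its clockwise sum around each inner face $f$ is $w_f$. Then $x_i(v)$ is the clockwise sum of $\theta$ around the $i$th region of $v$. The boundary of this region consists of one outer edge and two of the paths $P_j(v)$. The sums of $\theta$ along all the paths $P_j(v)$ are obtained by one traversal of the tree formed by the edges of color $j$.

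The values of $X$ and $Y$ are $O(n^2)$, so radix sort gives $\mu$, $\nu$, $s$ and $t$ in linear time. By Theorem~\ref{thm:random}, the expected number of weightings sampled is at most $2$. This completes the proof of Theorem~\ref{thm:main}.

\section{Additional remarks}\label{sec:remarks}

\subsection{Avoiding other directions}
Proposition~\ref{prop:multiplicity} applies to every oblique coordinate, so rows and columns play no special role. For instance, we can also require that no two vertices share a diagonal of slope $1$ or $-1$.

\begin{thm}\label{thm:directions}
Let $D$ be a finite non-empty set of non-zero linear forms on $\RR^2$ with integer coefficients. Every planar graph on $n$ vertices has a planar straight-line drawing on a grid of size $O(n\log^3n)\times O(n\log^3n)$ in which each form of $D$ takes distinct values at distinct vertices. The implied constants depend only on $D$.
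\end{thm}

\begin{proof}
Choose non-collinear points $A_1,A_2,A_3\in\ZZ^2$ at which every form of $D$ takes three distinct values. This is possible because only finitely many directions are excluded for the sides of the triangle. Set $p(v)=\sum_i x_i(v)A_i$. For $\varphi\in D$, the function $\varphi\circ p$ is an oblique coordinate. We apply Proposition~\ref{prop:multiplicity} with $\varepsilon=1/(4|D|)$, and bound $N$ as before. This gives a weighting with $N=O(n\log n)$ for which all the functions $\varphi\circ p$ have multiplicity at most some integer $m=O(\log^2n)$.

Let $\xi_1,\xi_2,\xi_3$ be the affine functions such that $\xi_i(NA_j)$ equals $N$ if $i=j$ and $0$ otherwise. They satisfy $\xi_i(p(v))=x_i(v)$, and their linear parts depend only on $A_1,A_2,A_3$. Choose an integer $c$, depending only on $D$, such that the functions $\xi_i$ and the forms of $D$ all vary by less than $c$ on the unit square.

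Let $B=m|D|$. We place each vertex $v$ at $cB\,p(v)+\delta(v)$, for some $\delta(v)\in\{0,\ldots,B-1\}^2$. After division by $cB$, Lemma~\ref{lem:planar} shows that the drawing is planar for every choice of $\delta$. By the choice of $c$, two vertices with distinct values of $\varphi\circ p$ also keep distinct values of $\varphi$.

It remains to choose the points $\delta(v)$, which we do one at a time. For a given $v$, there are fewer than $B$ pairs $(u,\varphi)$ with $u\neq v$ and $\varphi(p(u))=\varphi(p(v))$. Each such pair with $\delta(u)$ already chosen forbids one line for $\delta(v)$. A line contains at most $B$ of the $B^2$ possible points, so some point is available. Both sides of the grid are $O(BN)=O(n\log^3 n)$.
\end{proof}

\subsection{Drawings in general position}
One may ask instead that no three vertices be collinear, in any direction. For this requirement we show that quadratic area is impossible. The argument combines two known results.
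\begin{itemize}
\item (Fejes T\'oth and Makai~\cite{FTM}.) If every non-zero integer linear form varies by at least $\omega$ on a planar convex body, then the area of this body is at least $3\omega^2/8$.
\item (Pomerance~\cite{Pom}.) For all $k$ and $b$, every sufficiently long sequence of distinct points of $\ZZ^2$ whose consecutive terms are at average distance at most $b$ contains $k$ collinear points.
\end{itemize}
Let $G_m$ be the nested triangles graph, that is, the Cartesian product of a $3$-cycle with a path on $m$ vertices. It has $n=3m$ vertices.

\begin{prop}
For all $C$ and $k$, and all sufficiently large $m$, every planar straight-line drawing of $G_m$ on a grid of area at most $Cn^2$ has $k$ collinear vertices.
\end{prop}

\begin{proof}
The constants below depend only on $C$. The graph $G_m$ is $3$-connected, so its embedding in the sphere is unique. Hence any planar drawing contains triangles $T_1,\ldots,T_h$ with $h=\lfloor m/2\rfloor$, each lying in the interior of the next. Every non-zero integer linear form varies by at least $2j-1$ on $T_j$. In particular both sides of the grid are $\Omega(n)$, and hence both are $O(n)$. Moreover, the area $\alpha_j$ of $T_j$ is $\Theta(n^2)$ for $h/2\leq j\leq h$.

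Let $z$ be a corner of $T_{j+1}$. Consider the barycentric coordinate relative to $z$ in $T_{j+1}$, and let $\beta$ be its maximum on $T_j$, attained at a corner $z'$. The chords of $T_j$ parallel to the side of $T_{j+1}$ opposite to $z$ are no longer than this side. The area of a triangle is half the product of its longest chord in a given direction and its width across that direction. Therefore $\alpha_j\leq\beta\alpha_{j+1}$. The distance from $z$ to $z'$ is at most $(1-\beta)\,\mathrm{diam}(T_{j+1})$, and
\[
1-\beta\leq 1-\alpha_j/\alpha_{j+1}\leq\ln(\alpha_{j+1}/\alpha_j).
\]
Start at a corner of $T_h$, and repeat this step down to $T_{\lceil h/2\rceil}$. The logarithms add up to $O(1)$, so we obtain a sequence of $\Omega(n)$ distinct vertices of total length $O(n)$. The theorem of Pomerance completes the proof.
\end{proof}

\subsection{Open questions}
The three logarithmic factors in the side of our grid have different origins: the mean weight in Lemma~\ref{lem:weights}, the harmonic sum in Lemma~\ref{lem:layers}, and the length $q$ of the chains in Proposition~\ref{prop:multiplicity}. It would be interesting to know which of them can be avoided. We also leave open whether area $n^{2+o(1)}$ suffices for drawings with no three collinear vertices. Proposition~\ref{prop:multiplicity} does not give this, since it says nothing about lines parallel to a side of the outer triangle.

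\end{document}
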